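\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}^{d-1}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Sharp bilinear estimates of Ozawa--Tsutsumi type]{A short proof of the sharp bilinear Strichartz estimates of Ozawa--Tsutsumi type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Bez, Jeavons and Pattakos found a one-parameter family of sharp bilinear estimates for the free Schr\"odinger equation and showed that only Gaussians extremise them. We give a short, self-contained proof of their theorem. The estimate is the Cauchy--Schwarz inequality on parallel hyperplanes in frequency space. Equality therefore forces the data to separate variables in almost every direction, and this identifies them in a few lines, without the Maxwell--Boltzmann functional equation.
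\end{abstract}

\maketitle

\section{Introduction}

Let $d \geq 2$, and let $u$ and $v$ be the solutions of the free Schr\"odinger equation
\begin{equation} \label{e:Schro}
i\partial_t u + \Delta u = 0
\end{equation}
on $\R^{1+d}$ with initial data $u_0$ and $v_0$. Ozawa and Tsutsumi \cite{OT} found the best constant in the estimate
\[
\|(-\Delta)^{\frac{2-d}{4}}(u\overline{v})\|_{L^2} \leq C \|u_0\|_{L^2}\|v_0\|_{L^2}.
\]
For $d=2$ this contains the sharp $L^4$ Strichartz estimate, whose extremisers were determined by Foschi \cite{Foschi} and by Hundertmark and Zharnitsky \cite{HZ}. Sharp bounds on $(-\Delta)^\sigma(u\overline{v})$ were later obtained by Carneiro \cite{Carneiro} for $\sigma = 0$, and follow from the identities of Planchon and Vega \cite{PV} for $\sigma = \frac{3-d}{4}$. The main theorem of Bennett, Bez, Jeavons and Pattakos \cite{BBJP} includes all of these results, and our purpose is to give a simpler proof of it.

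To state the theorem, we normalise the Fourier transform by $\widehat{h}(\xi) = \int h(x)e^{-ix\cdot\xi}\dd x$ and put
\[
I_\sigma(u_0,v_0) = \int_{\R^{2d}} |\widehat{u}_0(\zeta)|^2 |\widehat{v}_0(\eta)|^2 |\zeta-\eta|^{4\sigma+d-2} \dd\zeta\dd\eta .
\]
Let $\Upsilon_\sigma$ be the set of pairs $(u_0,v_0)$ whose Fourier transforms are measurable functions with $I_\sigma(u_0,v_0)<\infty$, and let
\[
\mathfrak{G} = \{ \exp(a|\zeta|^2 + b\cdot\zeta + c) : a,c\in\mathbb{C},\ b\in\mathbb{C}^d,\ \operatorname{Re} a<0 \}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BBJP}}] \label{t:main}
Suppose that $d\geq2$, $\sigma>\frac{1-d}{4}$ and $(u_0,v_0)\in\Upsilon_\sigma$. The corresponding solutions of \eqref{e:Schro} satisfy
\begin{equation} \label{e:main}
\|(-\Delta)^\sigma(u\overline{v})\|_{L^2(\R^{1+d})}^2 \leq \mathbf{OT}(d,\sigma)\, I_\sigma(u_0,v_0),
\end{equation}
where
\[
\mathbf{OT}(d,\sigma) = 2^{-3d}\pi^{\frac{1-5d}{2}} \frac{\Gamma(2\sigma+\frac{d-1}{2})}{\Gamma(2\sigma+d-1)} .
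\]
Nonzero data give equality exactly when $\widehat{u}_0\in\mathfrak{G}$ and $v_0$ is a scalar multiple of $u_0$. In particular, the constant is optimal.
\end{theorem}

In \cite{BBJP}, following \cite{BBI}, the left-hand side of \eqref{e:main} is expanded as a quadrilinear integral against a singular measure on $\R^{4d}$. Equality then leads to the Maxwell--Boltzmann functional equation
\begin{equation} \label{e:MB}
\widehat{u}_0(\zeta)\widehat{u}_0(\eta) = \Lambda(|\zeta|^2+|\eta|^2,\zeta+\eta),
\end{equation}
and solving this equation is the hard part. It is reduced there to a theorem of kinetic theory on integrable solutions \cite{Lions, Perthame}. The reduction has two cases, one of which uses the reverse Hardy--Littlewood--Sobolev inequality and treats the modulus and phase of $\widehat{u}_0$ in turn. A direct solution of \eqref{e:MB} is also outlined in \cite{BBJP}: as in \cite{Foschi}, one shows that solutions are continuous and never vanish, and one then classifies orthogonally additive functions. Hundertmark and Lee \cite{HL} later devoted a note to a simpler solution of \eqref{e:MB} under a mild growth condition. Together, \cite{BBJP} and \cite{HL} form the simplest earlier proof of Theorem \ref{t:main} that we know of.

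Our observation is that \eqref{e:MB} can be avoided by working one direction at a time. Slice $\widehat{u}_0$ and $\widehat{v}_0$ along the hyperplanes perpendicular to a unit vector $\omega$. The two sides of \eqref{e:main} are the integrals, against one and the same measure, of the two sides of the Cauchy--Schwarz inequality for a pair of slices. Equality thus says that all the slices are proportional, so that
\[
\widehat{u}_0(y+s\omega) = \alpha(s)\varphi(y) \qquad (y\in\omega^\perp,\ s\in\R).
\]
By Fubini's theorem this product structure passes to the real-analytic function $e^{\Delta}u_0$. The Hessian of its logarithm then has every direction as an eigenvector, so the function is Gaussian. The argument is the same for all $\sigma$, involves no singular measures, and needs no preliminary proof that extremisers are continuous or nowhere zero.

The individual ingredients are not new. Reduction to one direction is, on the Fourier side, the Radon transform method of \cite{OT}; see also \cite{PV} and Beltran and Vega \cite{BV}. It is already remarked in \cite{BBJP} that the method of \cite{OT} can be adapted to give the inequality \eqref{e:main}. Lemma \ref{l:split} below is a complex-valued form of the characterisation of the normal law by independence in rotated frames, due to Maxwell \cite{Maxwell} and Kac \cite{Kac}, and we prove it by the classical device of differentiating the logarithm of a characteristic function. Factorisation was used to identify Gaussian extremisers in other inequalities by Lieb \cite{Lieb} and Carlen \cite{Carlen}. Gaussian regularisation and the Fourier transform have both been applied to \eqref{e:MB}; see \cite{BBJP, HL, Perthame}. What we add is that the slicing argument delivers the Maxwell--Kac hypothesis directly, and so proves the whole of Theorem \ref{t:main}.

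\textit{Organisation.} Section \ref{section:estimate} contains the proof of \eqref{e:main}, and Section \ref{section:ex} the cases of equality. Section \ref{section:further}, which is not needed for the theorem, recovers two further results of \cite{BBJP} from the same formulae.

\section{Proof of the sharp estimate \eqref{e:main}} \label{section:estimate}

Throughout we write
\[
f=\widehat{u}_0, \qquad g=\widehat{v}_0, \qquad \gamma = 4\sigma+d-2>-1,
\]
and we assume, as we may, that neither $f$ nor $g$ is zero almost everywhere. Then
\begin{equation} \label{e:growth}
\int_{\R^d} \big(|f(\zeta)|^2+|g(\zeta)|^2\big)(1+|\zeta|)^{\gamma}\dd\zeta<\infty .
\end{equation}
Indeed, as $I_\sigma(u_0,v_0)<\infty$, there are two distinct points $\eta$ with $\int|f(\zeta)|^2|\zeta-\eta|^\gamma\dd\zeta<\infty$, and the distance from $\zeta$ to the farther of them is comparable to $1+|\zeta|$. The same applies to $g$.

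For $\omega\in\Sph$ and $s\in\R$, define the slice $f^\omega_s(y)=f(y+s\omega)$, $y\in\omega^\perp$, and likewise $g^\omega_s$. Inner products and norms of slices are taken in $L^2(\omega^\perp)$. On $\R^2\times\Sph$ let
\[
\mathrm{d}\mu = \frac{\pi}{2(2\pi)^{3d}}\,|s-s'|^\gamma\dd s\dd s'\dd\omega,
\]
where $\mathrm{d}\omega$ is surface measure. The estimate \eqref{e:main} follows from the next lemma and the Cauchy--Schwarz inequality
\begin{equation} \label{e:CS}
|\langle f^\omega_s,g^\omega_{s'}\rangle| \leq \|f^\omega_s\|\,\|g^\omega_{s'}\| .
\end{equation}

\begin{lemma} \label{l:slices}
We have
\begin{align}
\mathbf{OT}(d,\sigma)\,I_\sigma(u_0,v_0) &= \int \|f^\omega_s\|^2\|g^\omega_{s'}\|^2\dd\mu, \label{e:right}\\
\|(-\Delta)^\sigma(u\overline{v})\|_{L^2}^2 &= \int |\langle f^\omega_s,g^\omega_{s'}\rangle|^2\dd\mu. \label{e:left}
\end{align}
\end{lemma}

\begin{proof}
Putting $\zeta=y+s\omega$ and $\eta=y'+s'\omega$, we see that the integral in \eqref{e:right} equals
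\[
\frac{\pi}{2(2\pi)^{3d}}\int_{\R^{2d}}|f(\zeta)|^2|g(\eta)|^2\int_{\Sph}|(\zeta-\eta)\cdot\omega|^\gamma\dd\omega\dd\zeta\dd\eta
= \frac{\pi A}{2(2\pi)^{3d}}\, I_\sigma(u_0,v_0),
\]
where $A=\int_{\Sph}|\omega_1|^\gamma\dd\omega$. Integrating $|x_1|^\gamma e^{-|x|^2}$ in polar and in Cartesian coordinates gives $\frac12 A\,\Gamma(\frac{\gamma+d}{2})=\pi^{\frac{d-1}{2}}\Gamma(\frac{\gamma+1}{2})$, and \eqref{e:right} follows. In particular, almost all slices lie in $L^2$.

For \eqref{e:left}, suppose first that $f,g\in L^2$. If $\eta=y+s\omega$ and $r\in\R$, then $|\eta+r\omega|^2-|\eta|^2=r^2+2rs$. The spatial Fourier transform of $u\overline{v}$ is therefore
\begin{align*}
\widehat{u\overline{v}}(t,r\omega)
&= (2\pi)^{-d}\int_{\R^d} e^{-it(|\eta+r\omega|^2-|\eta|^2)} f(\eta+r\omega)\overline{g(\eta)}\dd\eta \\
&= (2\pi)^{-d}e^{-itr^2}\int_\R e^{-2itrs}\langle f^\omega_{s+r},g^\omega_s\rangle\dd s .
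\end{align*}
For $r\neq0$, Plancherel's theorem in $t$ gives
\[
\int_\R|\widehat{u\overline{v}}(t,r\omega)|^2\dd t = \frac{\pi}{(2\pi)^{2d}|r|}\int_\R|\langle f^\omega_{s+r},g^\omega_s\rangle|^2\dd s .
\]
Multiply by $\frac12(2\pi)^{-d}|r|^{4\sigma+d-1}$ and integrate over $(r,\omega)\in\R\times\Sph$. By polar coordinates and Plancherel's theorem in $x$, the result is \eqref{e:left}.

By \eqref{e:growth}, data outside $L^2$ occur only when $\gamma<0$. For these we pass to the limit from the solutions $u_N$, $v_N$ obtained by restricting $f$ and $g$ to $\{|\zeta|<N\}$, where they are square integrable. The inner products of the truncated slices converge in $L^2(\mu)$ to $\langle f^\omega_s,g^\omega_{s'}\rangle$, by \eqref{e:CS}, \eqref{e:right} and dominated convergence. The computation above, applied to $u_N\overline{v_N}-u_M\overline{v_M}$, then shows that $(-\Delta)^\sigma(u_N\overline{v_N})$ converges in $L^2$. The limit defines $(-\Delta)^\sigma(u\overline{v})$, and it satisfies \eqref{e:left}.
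\end{proof}

\begin{remark}
The last definition agrees with the one given by the pointwise product. By \eqref{e:growth} the data lie in $H^{-1/2}$, and the solution map is continuous from $H^{-1/2}(\R^d)$ to $L^2_{\mathrm{loc}}(\R^{1+d})$ by local smoothing \cite{CS}. Hence $u_N\overline{v_N}\to u\overline{v}$ in $L^1_{\mathrm{loc}}$.
\end{remark}

\section{Characterisation of the extremisers} \label{section:ex}

We say that $f$ \emph{splits along} $\omega$ if there are measurable functions $\alpha$ and $\varphi$ with $f(y+s\omega)=\alpha(s)\varphi(y)$ for almost every $(y,s)\in\omega^\perp\times\R$.

\begin{lemma} \label{l:split}
Let $d\geq2$ and $0<\int_{\R^d}|f(\zeta)|^2(1+|\zeta|)^{-1}\dd\zeta<\infty$. If $f$ splits along almost every $\omega\in\Sph$, then $f\in\mathfrak{G}$.
\end{lemma}

\begin{proof}
Let $H$ be the Fourier transform of $e^{-|\zeta|^2}f(\zeta)$. Since $e^{|\zeta|-|\zeta|^2}f(\zeta)$ is integrable, $H$ is real-analytic, tends to zero at infinity, and is not identically zero. Choose a ball on which $H=e^L$ with $L$ smooth.

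If $f$ splits along $\omega$, then so does $e^{-|\zeta|^2}f$, and hence so does $H$, by Fubini's theorem. For $\theta\perp\omega$ the quotient $\partial_\theta H/H$ is then independent of $x\cdot\omega$, so on the ball
\[
\partial_\omega\partial_\theta L=0 .
\]
By continuity this holds for all orthogonal pairs $(\omega,\theta)$. For $j\neq k$, the pairs $(\mathbf{e}_j,\mathbf{e}_k)$ and $(\mathbf{e}_j+\mathbf{e}_k,\mathbf{e}_j-\mathbf{e}_k)$ give $\partial_j\partial_kL=0$ and $\partial_j^2L=\partial_k^2L$. Thus the Hessian of $L$ is $\lambda(x)$ times the identity. Moreover $\lambda$ is constant, because $\partial_k\lambda=\partial_j(\partial_j\partial_kL)=0$ for any $j\neq k$. It follows that
\[
H(x)=\exp(a'|x|^2+b'\cdot x+c')
\]
on the ball, and hence on $\R^d$ by analyticity. As $H$ tends to zero at infinity, $H\in\mathfrak{G}$.

The Fourier transform maps $\mathfrak{G}$ onto itself, so $f(\zeta)=\exp(a|\zeta|^2+b\cdot\zeta+c)$ almost everywhere, for some $a,c\in\mathbb{C}$ and $b\in\mathbb{C}^d$. Finally $\operatorname{Re}a<0$, since otherwise $|f|$ would be bounded below on a half-space, contrary to the integrability hypothesis.
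\end{proof}

\begin{proof}[Cases of equality in \eqref{e:main}]
By Lemma \ref{l:slices}, equality holds in \eqref{e:main} if and only if it holds almost everywhere in \eqref{e:CS}; that is, if and only if
\begin{equation} \label{e:parallel}
\text{$f^\omega_s$ and $g^\omega_{s'}$ are linearly dependent for almost every $(s,s',\omega)$.}
\end{equation}

If $f(\zeta)=\exp(a|\zeta|^2+b\cdot\zeta+c)$ belongs to $\mathfrak{G}$ and $g$ is a multiple of $f$, then $I_\sigma(u_0,v_0)$ is finite, and \eqref{e:parallel} holds because $f^\omega_s=\exp(as^2+s\,b\cdot\omega)f^\omega_0$.

Conversely, assume \eqref{e:parallel}. For almost every $\omega$ the dependence holds for almost every $(s,s')$; fix such an $\omega$. By Fubini's theorem there is a nonzero slice $\varphi$ of $g$ of which almost every slice of $f$ is a multiple. Among these multiples there is in turn a nonzero one of which almost every slice of $g$ is a multiple. Hence, almost everywhere,
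\[
f(y+s\omega)=\alpha(s)\varphi(y), \qquad g(y+s\omega)=\beta(s)\varphi(y),
\]
where $\alpha(s)=\langle f^\omega_s,\varphi\rangle/\|\varphi\|^2$ and $\beta(s)=\langle g^\omega_s,\varphi\rangle/\|\varphi\|^2$. By \eqref{e:growth} and Lemma \ref{l:split}, $f$ and $g$ both lie in $\mathfrak{G}$. The smooth function $f/g$ depends only on $\zeta\cdot\omega$, so its gradient is everywhere a multiple of $\omega$. Taking two non-parallel directions $\omega$ shows that $f/g$ is constant. This completes the proof of Theorem \ref{t:main}.
\end{proof}

\section{One spatial dimension and heat-flow monotonicity} \label{section:further}

\subsection{One spatial dimension}
For $L^2$ data, the computation giving \eqref{e:left} is also valid when $d=1$. The slices are then numbers, so nothing is lost in \eqref{e:CS}, and we obtain the known identity (see \cite{OT, BBJP})
\[
\|(-\partial_x^2)^\sigma(u\overline{v})\|_{L^2}^2=\frac{1}{2(2\pi)^2}\,I_\sigma(u_0,v_0).
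\]

\subsection{Heat-flow monotonicity}
By Lemma \ref{l:slices} and Lagrange's identity, the right-hand side of \eqref{e:main} exceeds the left-hand side by
\[
\frac12\int\int_{\omega^\perp\times\omega^\perp}\big|f(y+s\omega)g(y'+s'\omega)-f(y'+s\omega)g(y+s'\omega)\big|^2\dd y\dd y'\dd\mu .
\]
If the data are replaced by $e^{\rho\Delta}u_0$ and $e^{\rho\Delta}v_0$, the integrand is multiplied by
\[
\exp\big(-2\rho(|y|^2+|y'|^2+|s|^2+|s'|^2)\big).
\]
The deficit is therefore nonincreasing in $\rho>0$, as was shown in \cite{BBJP}. The formula also relates \eqref{e:parallel} to \eqref{e:MB}: exchanging $y$ and $y'$ is an elastic collision, and once $\omega$ is fixed, invariance under these collisions is just linear dependence of slices.

\end{document}
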